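\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[a4paper, width=150mm, top=30mm, bottom=30mm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmmain}{Theorem~\ref{thm:main}}
\newtheorem*{thmstair}{Theorem~\ref{thm:stair}}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{conv}[thm]{Conventions}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Proj}{\mathbb{P}}
\newcommand{\X}{{\R X_\varepsilon}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\rk}{\textnormal{rk}\,}

\title{\bf An Obstruction to Patchworking Maximal Hypersurfaces\\ of Dimension at Least Four}
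\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The standard primitive triangulations of the simplex, such as those of Viro, Itenberg--Viro and Knudsen, are built by iterating two operations: slicing into floors, and subdividing without adding vertices. We call \emph{layered} any triangulation obtained by applying these operations in any order. We prove that, for $n\geq 4$ and $d\geq 2n+1$, no layered triangulation carries a maximal T-hypersurface of dimension $n$ and degree $d$, whatever the signs. More precisely, the Smith--Thom deficiency is at least a positive multiple of $d^n$, which is the order attained by the asymptotically maximal hypersurfaces of Itenberg and Viro. For the Viro and Itenberg--Viro triangulations themselves, maximality already fails for all $n\geq 3$ and $d\geq 4$. The proofs rest on a criterion, independent of the signs, which reads a non-zero boundary operator of the Renaudineau--Shaw spectral sequence off a single simplex of codimension one.
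\end{abstract}

\tableofcontents

\section{Introduction}

The Smith--Thom Inequality says that, for every real algebraic variety $\mathcal{X}$, the \emph{deficiency}
\begin{equation*}
\sum_{q\geq 0}\dim H_q(\mathcal{X}(\C);\F_2)-\sum_{q\geq 0}\dim H_q(\mathcal{X}(\R);\F_2)
\end{equation*}
is non-negative. The variety is \emph{maximal} when this number vanishes. A basic problem is to decide for which $n$ and $d$ there is a maximal non-singular hypersurface of degree $d$ in $\Proj^{n+1}$. All degrees occur for curves by Harnack~\cite{Har}, and for surfaces by Viro~\cite{Vir}.

In higher dimensions, the expected source of examples is \emph{primitive patchworking}. It builds a \emph{T-hypersurface} $\X$ from a primitive triangulation $K$ of the $(n+1)$-simplex $\Delta_d$ of size $d$ and a distribution of signs $\varepsilon$ on its vertices. Itenberg obtained maximal surfaces of every degree in this way~\cite{Ite}. Itenberg and Viro obtained, in every dimension $n$, hypersurfaces of deficiency $O(d^n)$, which is negligible compared with the total Betti number~\cite{IV}. They also announced that similar means give maximal hypersurfaces for all $n$ and $d$; see \cite{Dem1,Dem2}. To our knowledge the general construction has not appeared, but Demory described maximal threefolds coming from it in \cite{Dem1}. With this problem in view, Chenal computed the boundary operators of the first page of the Renaudineau--Shaw spectral sequence~\cite{Che}. He deduced that the \emph{Itenberg--Viro triangulations} carry, in all dimensions and degrees, T-hypersurfaces with as many connected components as the Renaudineau--Shaw inequality allows.

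Here, we show that the recursion behind these triangulations cannot solve the problem once $n\geq 4$. That recursion slices $\Delta_d$ into parallel floors, subdivides the region between two floors without adding vertices, and starts again in the resulting cells. We call a triangulation \emph{layered} if it can be produced by these two operations; see Definition~\ref{dfn:layered}. They may be applied in any order and chosen anew in every cell, several floors may be sliced together with any interleaving, and the subdivisions without new vertices are arbitrary. Convexity is not required. The triangulations of Knudsen, of Viro and of Itenberg--Viro studied in \cite[\S6]{Che} are all layered. Denoting the deficiency of $\X$ by $\delta(\X)$, our main result reads as follows.

\begin{thmmain}
Let $n\geq 4$ and $d\geq 2n+1$. Let $K$ be a primitive triangulation of a smooth $(n+1)$-dimensional polytope $P\supset\Delta_d$, for instance $P=\Delta_d$. If $K$ is layered on $\Delta_d$ then, for every sign distribution $\varepsilon$,
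\begin{equation*}
\delta(\X)\geq 2\left\lfloor\frac{d+n-1}{3n}\right\rfloor^{n}>0.
\end{equation*}
\end{thmmain}

In particular, no layered triangulation gives a maximal fourfold of degree at least $9$ in $\Proj^5$. The triangulations of \cite{IV} are layered, so the exponent $n$ is optimal. Conversely, the order of the error term in \cite{IV} cannot be lowered by changing the signs, the flags of faces or the order of the operations. For the smaller class of \emph{staircase} triangulations, see Definition~\ref{dfn:stair}, the obstruction appears one dimension earlier and in a range of degrees independent of $n$.

\begin{thmstair}
Let $n\geq 3$ and $d\geq 4$. No staircase triangulation of $\Delta_d$ carries a maximal T-hypersurface. This applies to the Viro triangulation $V^{n+1}_d$ and to the Itenberg--Viro triangulation $IV^{n+1}_d$.
\end{thmstair}

Both theorems come from a local criterion, proved in Section~\ref{sec:walls} from the formul\ae\ of \cite{Che}. Let $\sigma$ be an interior $n$-simplex of $K$. Each way of writing $\sigma$ as the join of two interior simplices has a parity, which only depends on $K$. If both parities occur, then the first boundary operator of the spectral sequence is non-zero for every $\varepsilon$.

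The main work is to find such simplices in every layered triangulation. We follow the recursion through \emph{central} cells, all of whose floors have a direction in common. Slicing a central cell gives central cells with one more floor. When a central cell is subdivided without new vertices, either an obstruction appears between two of the new cells, or the subdivision has such a special form that we can go on. If we can go on to the end, we reach a cell spanned by $n+1$ parallel segments. A colouring argument shows that five segments always produce an obstruction, and this is where the bound $n\geq 4$ comes from.

Obstructions to maximality were already known in other settings. Bertrand found Newton polytopes with no maximal hypersurface~\cite{Ber}. Pasquereau used the planarity of the dual graph to exclude maximal T-curves of large degree and codimension at least three~\cite{Pas}. For Calabi--Yau threefolds, Arg\"uz and Prince~\cite{AP} and Matessi and Renaudineau~\cite{MR} relate the failure of maximality to squares of divisors on the mirror. Our use of toric intersection numbers modulo $2$ is in the same spirit. The argument with five segments was suggested by Mikhalkin's restriction on the number of lines with respect to which a plane curve can be in maximal position~\cite{Mik}.

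We do not settle the existence of maximal hypersurfaces. Our theorems say nothing about triangulations without a large layered part, or about other methods of construction. We also do not know whether the triangulations announced by Itenberg and Viro are layered. What Theorem~\ref{thm:main} shows is that, for $n\geq4$, any proof of their statement by primitive patchworking has to leave this class.

\section{Preliminaries}

\begin{conv}
We follow the notation of \cite{Che}. The lattices $M$ and $N$ are dual of rank $n+1$, and $M_2,N_2$ are their reductions modulo $2$. The letter $K$ denotes a primitive triangulation of a smooth lattice polytope $P\subset M\otimes\R$. We identify a simplex with its set of vertices and write $\sigma*\tau$ for the join of two disjoint simplices. A simplex is \emph{interior} if it is not contained in $\partial P$. If $\sigma$ is a $p$-simplex, $\omega(\sigma)\in\bigwedge^pM_2$ is the volume element of its tangent space modulo $2$, and $\omega^*(\sigma)\in\bigwedge^pN_2$ is a decomposable vector with $\la\omega(\sigma),\omega^*(\sigma)\ra=1$.
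\end{conv}

\subsection{The Renaudineau--Shaw Spectral Sequence}

Let $X$ be the cellular hypersurface dual to $K$; cf. \cite[\S2.2]{Che}. Its cells that are not contained in $\partial P$ are the dual cells $\sigma^*$ of the simplices of positive dimension, and $\dim\sigma^*=n+1-\dim\sigma$. The facets of $\sigma^*$ are the cells $(\sigma*v)^*$, together with some cells of $\partial P$ if $\sigma$ is not interior. The tropical homology group $H_{p,q}(X;\F_2)$ is the $q$\textsuperscript{th} homology group of a cosheaf $\cF_p^X$ with
\begin{equation}\label{eq:cosheaf}
\cF^X_p(\sigma^*)=\sum_{e\textnormal{ edge of }\sigma}{\textstyle\bigwedge^p}\,\omega(e)^\perp\subset{\textstyle\bigwedge^p}N_2.
\end{equation}
The transition morphisms between these groups are the inclusions.

A sign distribution $\varepsilon:P\cap M\rightarrow\F_2$ defines a T-hypersurface $\X$. Its \emph{deficiency} is
\begin{equation*}
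\delta(\X)\coloneqq\sum_{p,q}\dim H_{p,q}(X;\F_2)-\sum_q\dim H_q(\X;\F_2),
\end{equation*}
and $\X$ is \emph{maximal} if $\delta(\X)=0$. When $K$ is convex, this is the deficiency of the real algebraic hypersurface provided by Viro's Theorem; cf. \cite{ARS,RS}.

The Renaudineau--Shaw spectral sequence converges to $H_*(\X;\F_2)$ and has the tropical homology of $X$ as its first page. It was constructed in \cite{RS}, and in \cite{BLR} without convexity. Let $\partial_\varepsilon$ be the boundary operator of this page, seen as an endomorphism of $\bigoplus_{p,q}H_{p,q}(X;\F_2)$ of bidegree $(1,-1)$. Passing to the second page gives
\begin{equation}\label{eq:rank}
\delta(\X)\geq 2\,\rk\partial_\varepsilon.
\end{equation}

\subsection{Face Cycles}

The \emph{face cycle} of an interior $p$-simplex $\tau$, with $p\leq n$, is
\begin{equation*}
f_\tau\coloneqq\sum_{\tau*v\in K}\omega^*(\tau)\otimes(\tau*v)^*\in C_{n-p}(X;\cF^X_p).
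\end{equation*}
Let $\chi_\tau$ be the indicator function of the vertices of $\tau$. Every function $\eta:P\cap M\rightarrow\F_2$ has a \emph{Hessian wave} $\nabla^2\eta$, which depends linearly on $\eta$ and acts on tropical homology by cap-product. We only need the following facts about it.

\begin{prop}\label{prop:chenal}
\textnormal{\cite[\S\S3.3, 3.4 and 4.1]{Che}.} Let $\tau$ be an interior $p$-simplex with $p<n$.
\begin{enumerate}
\item We have $\partial_\varepsilon[f_\tau]=\nabla^2(\varepsilon+\chi_\tau)\cap[f_\tau]$.
\item If $a:M_2\rightarrow\F_2$ is affine, then $\nabla^2a=0$.
\item If $p=0$, then $\nabla^2\eta\cap[f_\tau]=\sum_{\tau*v\in K}(\eta(v)-\eta(\tau))[f_{\tau*v}]$. If $p>0$, then
\begin{equation*}
\nabla^2\eta\cap[f_\tau]=\sum_{\tau*v\in K}\big\la\omega(\tau*v),(u_{\tau*v}-u_\tau)\wedge\omega^*(\tau)\big\ra[f_{\tau*v}],
\end{equation*}
where $u_\sigma\in N_2$ depends linearly on $\eta|_\sigma$ and satisfies $\la v-v',u_\sigma\ra=\eta(v)-\eta(v')$ for all $v,v'\in\sigma$.
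\end{enumerate}
\end{prop}

\begin{cor}\label{cor:boundary}
Let $\tau$ be as above and $a$ be an affine function such that $\eta=\varepsilon+\chi_\tau+a$ vanishes on $\tau$. Then $\partial_\varepsilon[f_\tau]=\sum_{\tau*v\in K}\eta(v)[f_{\tau*v}]$.
\end{cor}

\begin{proof}
This is clear if $p=0$. Otherwise, let $v_0\in\tau$. We have $u_\tau=0$, the vector $u_{\tau*v}$ is orthogonal to the edges of $\tau$, and $\la v-v_0,u_{\tau*v}\ra=\eta(v)$. As $\omega(\tau*v)=(v-v_0)\wedge\omega(\tau)$, the coefficient of $[f_{\tau*v}]$ is $\eta(v)\la\omega(\tau),\omega^*(\tau)\ra=\eta(v)$.
\end{proof}

\section{Walls and the First Page}\label{sec:walls}

\subsection{Linear Forms on Tropical Homology}

We first construct cocycles that detect face cycles.

\begin{lem}\label{lem:form}
Let $1\leq p\leq n$ and $\tau'$ be an interior $(n-p)$-simplex. There is a linear form $\ell_{\tau'}$ on $H_{p,n-p}(X;\F_2)$ such that, for every interior $p$-simplex $\sigma$,
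\begin{equation*}
\ell_{\tau'}[f_\sigma]=\left\{\begin{array}{ll}0&\textnormal{if no simplex of $K$ contains both $\sigma$ and $\tau'$,}\\ 1&\textnormal{if $\sigma*\tau'$ is an $(n+1)$-simplex of $K$.}\end{array}\right.
\end{equation*}
\end{lem}

\begin{proof}
Take a variable $z_v$ for each vertex of $K$ and write $z_\sigma=\prod_{v\in\sigma}z_v$ for a set of vertices $\sigma$. Let $R$ be the quotient of $\F_2[z_v]$ by the monomials $z_\sigma$ such that $\sigma\cup\tau'\notin K$, and by the linear forms $\sum_va(v)z_v$ with $a$ affine. Since $\tau'$ is primitive, the linear relations eliminate the variables $z_v$ with $v\in\tau'$. What remains is the Danilov--Jurkiewicz presentation \cite[Theorem~10.8]{Dan} of the cohomology modulo $2$ of a smooth complete toric variety of dimension $p+1$. Its fan is the projection of the star of $\tau'$ along $\tau'$.

For every $p$-simplex $\sigma\in K$, interior or not, let $c(\sigma)\in\F_2$ be the degree of $z_\sigma$ on this variety. It has the values prescribed in the statement, and it remains to find a class $\ell_{\tau'}$ with $\ell_{\tau'}[f_\sigma]=c(\sigma)$.

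Let $\zeta\in K$ be a $(p-1)$-simplex and $v_0\in\zeta$. If $a$ is affine and vanishes on $\zeta$, multiplying $\sum_v a(v)z_v=0$ by $z_\zeta$ gives $\sum_{\zeta*v\in K}c(\zeta*v)a(v)=0$. Hence, $\sum c(\zeta*v)(v-v_0)$ is tangent to $\zeta$ modulo $2$. Taking the wedge with $\omega(\zeta)$, we get $\sum c(\zeta*v)\omega(\zeta*v)=0$. Thus, $\sum_\sigma c(\sigma)\omega(\sigma)\otimes\sigma$ is a simplicial $p$-cycle of $K$ with constant coefficients $\bigwedge^pM_2$. As $K$ is contractible, there are vectors $b(\xi)\in\bigwedge^pM_2$, indexed by the $(p+1)$-simplices $\xi$, such that
\begin{equation}\label{eq:primitive}
\sum_{\sigma*v\in K}b(\sigma*v)=c(\sigma)\omega(\sigma)\quad\textnormal{for all $p$-simplices }\sigma.
\end{equation}
Consider the $(n-p)$-cochain of $X$ whose value on $\xi^*$ is the restriction of $b(\xi)$ to $\cF_p^X(\xi^*)$, and which vanishes on the cells of $\partial P$. Its differential vanishes on the cells of $\partial P$. It also vanishes on every $\sigma^*$ by (\ref{eq:primitive}), because $\omega(\sigma)$ is zero on the group (\ref{eq:cosheaf}). By (\ref{eq:primitive}) again, its value on $f_\sigma$ is $c(\sigma)$.
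\end{proof}

We extend $\ell_{\tau'}$ by zero to the other tropical homology groups.

\subsection{The Wall Criterion}

A \emph{wall} is an interior $n$-simplex $\sigma\in K$. Its \emph{apices} are the two vertices $q,q'$ such that $\sigma*q$ and $\sigma*q'$ belong to $K$. By primitivity, there are unique integers $a_v$ with
\begin{equation}\label{eq:relation}
q+q'=\sum_{v\in\sigma}a_vv\quad\mathrm{and}\quad\sum_{v\in\sigma}a_v=2.
\end{equation}
Their classes modulo $2$ are the numbers $\rho_\sigma(v)$ of \cite[\S3.1]{Che}.

\begin{dfn}
A \emph{colouring} of a wall $\sigma$ is a partition of its vertices into two \emph{colour classes} $\tau$ and $\tau'$. It is \emph{admissible} if $\tau$ and $\tau'$ are both interior simplices. Its \emph{parity} is $\sum_{v\in\tau}\rho_\sigma(v)=\sum_{v\in\tau'}\rho_\sigma(v)$. An \emph{obstruction} is a wall together with two admissible colourings of different parities.
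\end{dfn}

\begin{prop}\label{prop:entry}
If $\sigma=\tau*\tau'$ is an admissible colouring of a wall with apices $q,q'$, then
\begin{equation*}
\ell_{\tau'}\big(\partial_\varepsilon[f_\tau]\big)=\varepsilon(q)+\varepsilon(q')+\sum_{v\in\sigma}\rho_\sigma(v)\varepsilon(v)+\sum_{v\in\tau}\rho_\sigma(v).
\end{equation*}
\end{prop}

\begin{proof}
Choose an affine function $a$ such that $\eta=\varepsilon+\chi_\tau+a$ vanishes on $\sigma*q$. In the sum of Corollary~\ref{cor:boundary}, only vertices $v\notin\sigma*q$ contribute. For these, $\ell_{\tau'}[f_{\tau*v}]$ is $1$ if $v=q'$ and $0$ otherwise. The left-hand side is thus $\eta(q')$, which equals $\eta(q)+\eta(q')+\sum_{v\in\sigma}\rho_\sigma(v)\eta(v)$. By (\ref{eq:relation}), $a$ does not contribute to this expression.
\end{proof}

\begin{cor}\label{cor:criterion}
Assume that $K$ has $s$ obstructions, and that no simplex of $K$ contains a colour class of one of them and a colour class of another. Then $\delta(\X)\geq 2s$ for every $\varepsilon$.
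\end{cor}

\begin{proof}
In Proposition~\ref{prop:entry}, only the last sum depends on the colouring. Hence, the $i$\textsuperscript{th} obstruction has a colouring $\tau_i*\tau'_i$ with $\ell_{\tau_i'}(\partial_\varepsilon[f_{\tau_i}])=1$. If $j\neq i$, then $\ell_{\tau_j'}(\partial_\varepsilon[f_{\tau_i}])=0$ by Corollary~\ref{cor:boundary} and Lemma~\ref{lem:form}. So $\rk\partial_\varepsilon\geq s$, and we apply (\ref{eq:rank}).
\end{proof}

\section{Layered Triangulations}

From now on, we assume that $P$ contains the $(n+1)$-simplex
\begin{equation*}
\Delta_d=\{(x_0,\dots,x_{n+1})\in\R_{\geq0}^{n+2}\;|\;x_0+\cdots+x_{n+1}=d\},
\end{equation*}
where $M$ is identified with the integer points of the affine span of $\Delta_d$. A colouring of a wall contained in $\Delta_d$ is admissible as soon as each of the $n+2$ coordinates is positive on some vertex of each colour.

\subsection{Stacks, Mixings and Slicings}

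\begin{dfn}
A \emph{floor} is a non-empty subset of $\Delta_d$ obtained by fixing integer values for some of the coordinates. Its \emph{variables} are the coordinates that are not constant on it. A floor is either a lattice point or a dilated standard simplex, whose \emph{size} is the sum of its variables.

A \emph{stack} is a polytope $Q$ given as the convex hull of floors $F_\alpha$, such that every lattice point of $Q$ lies in a floor and, for each $\alpha$, there is an affine function $\lambda_\alpha$ equal to $1$ on $F_\alpha$ and to $0$ on the other floors. The \emph{variables} of $Q$ are those of its floors.
\end{dfn}

Thus, a stack is a Cayley polytope of floors. A face of a stack is a stack, whose floors are its non-empty intersections with the $F_\alpha$. The simplex $\Delta_d$ is a stack with one floor.

\begin{dfn}[Mixing]
A \emph{mixing} of a stack $Q$ is a polyhedral subdivision all of whose vertices are vertices of $Q$. Its cells are stacks whose floors are faces of the floors of $Q$.
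\end{dfn}

\begin{dfn}[Slicing]
Let $Q$ be a stack, $x_i$ be a coordinate and $\psi$ be a linear form. A floor is \emph{passive} if $\psi$ is constant on it. It is \emph{active} if $x_i$ is one of its variables and $\psi-x_i$ is constant on it. Assume that every floor is active or passive, that some floor is active, and that all active floors have the same variables. Choose a word whose letters are the active floors, each occurring as many times as its size.

Consider a position in this word, occupied by $F_\gamma$, and let $j_\alpha$ be the number of earlier occurrences of $F_\alpha$. The corresponding \emph{slice} is the stack whose floors are the passive floors, the sections $F_\alpha\cap\{x_i=j_\alpha\}$ of the active floors, and $F_\gamma\cap\{x_i=j_\gamma+1\}$. The slices form a \emph{slicing} of $Q$ along $x_i$.
\end{dfn}

Let $\psi_\alpha$ be the value of $\psi$ on $F_\alpha$ if it is passive, and on $F_\alpha\cap\{x_i=j_\alpha\}$ if it is active. The active floors are homothetic, so the slice is the part of $Q$ where $0\leq\psi-\sum_\alpha\psi_\alpha\lambda_\alpha\leq\lambda_\gamma$. In particular, the slices subdivide $Q$.

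\begin{dfn}\label{dfn:layered}
Let $Q$ be a stack which is a union of simplices of $K$. We say, recursively, that $K$ is \emph{layered on $Q$} if one of the following holds:
\begin{enumerate}
\item all floors of $Q$ are points, so that $Q$ is a simplex of $K$;
\item $K$ refines a non-trivial mixing of $Q$ and is layered on each of its maximal cells;
\item $K$ refines a slicing of $Q$ and is layered on each slice.
\end{enumerate}
\end{dfn}

\begin{rem}
A polynomial supported on a stack is a sum of one polynomial per floor. A convex mixing amounts to rescaling the variables of these summands independently of each other. Slicing a single floor amounts to expanding the summand in the powers of one variable, with convex weights, as in Harnack's method of small perturbations.
\end{rem}

\begin{lem}\label{lem:faces}
\textnormal{(1)} If $K$ is layered on $Q$, it is layered on every face of $Q$. \textnormal{(2)} Let $Q$ be a stack which is a simplex and a union of simplices of $K$. Then $K|_Q$ is the join of its restrictions to the floors, and it is layered if these restrictions are.
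\end{lem}

\begin{proof}
(1) We use induction on Definition~\ref{dfn:layered}. A mixing of $Q$ induces a possibly trivial mixing of a face $W$, whose cells are faces of cells. Consider a slicing. The active floors that meet $W$ do so along corresponding faces. If $x_i$ is a variable of these faces, erasing the other letters of the word gives a slicing of $W$ whose slices are faces of slices. Otherwise, $W$ is a face of the first or of the last slice.

(2) Here, $Q$ is the join of its floors and has no other lattice point, whence the first assertion. We then perform the operations of each floor in turn, taking joins with the other floors. The tangent spaces of the floors are in direct sum, so every form $\psi$ can be chosen constant on the other floors.
\end{proof}

\subsection{Twins}

We assume $d\geq 2n+1$ and set
\begin{equation*}
m\coloneqq\left\lfloor\frac{d-1}{n}\right\rfloor-1\geq1\quad\mathrm{and}\quad J\coloneqq\{1\leq j\leq m\;|\;j\equiv 1\;(\mathrm{mod}\;3)\}.
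\end{equation*}
Then $d-n(m+1)\geq 1$ and $J$ has $\lfloor(d+n-1)/(3n)\rfloor$ elements.

\begin{dfn}
A \emph{marked stack} is a stack with a collection of disjoint pairs of floors, called \emph{twins}, such that every floor of positive dimension has size at least $d-(r-1)(m+1)$, where $r$ is the number of floors. A coordinate is \emph{guarded} if it is positive everywhere on the union of some pair of twins. A colouring of a wall \emph{respects} the marked stack if each colour has a vertex in the union of each pair of twins.
\end{dfn}

If a colouring respects a marked stack, every guarded coordinate is positive on a vertex of each colour. A maximal cell of a mixing of a marked stack has the same number of floors and the same variables. We mark it with the corresponding twins. For slicings, we proceed as follows.

\begin{dfn}\label{dfn:children}
Let $Q$ be a marked stack with $r\leq n$ floors, and consider a slicing along $x_i$. The active floors have size at least $m+2$. Let $F_\gamma$ be the first letter of the word to reach $m+1$ occurrences. For $j\in J$, the \emph{child} $Q_j$ is the slice at the $(j+1)$\textsuperscript{th} occurrence of $F_\gamma$. It inherits the pairs of twins that do not involve $F_\gamma$, and has the new pair $F_\gamma\cap\{x_i=j\}$, $F_\gamma\cap\{x_i=j+1\}$.
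\end{dfn}

\begin{lem}\label{lem:children}
The children are marked stacks with the following properties.
\begin{enumerate}
\item If $S$ is the set of variables of the active floors, their sections in $Q_j$ have variables $S\setminus\{x_i\}$ when $|S|\geq3$, and are points when $|S|=2$.
\item The union of each pair of twins of $Q$ contains a pair of twins of $Q_j$. In particular, guarded coordinates remain guarded.
\item Every variable of $Q$ is a variable of $Q_j$ or is guarded in $Q_j$.
\item If $K$ refines the slicing and $j\neq j'$, no simplex of $K$ has both a vertex in the new twins of $Q_j$ and a vertex in the new twins of $Q_{j'}$.
\end{enumerate}
\end{lem}

\begin{proof}
All sections are taken at heights $x_i\leq m+1$, which is less than the size of every active floor. This gives the bound on the sizes and (1). A pair involving $F_\gamma$ contains the new pair, whence (2). The new twins guard $x_i$ and, if $|S|=2$, the other element of $S$ as well, whence (3). An edge of $K$ with both ends in $F_\gamma$ lies in a slice, so $x_i$ varies by at most $1$ along it. As $|j-j'|\geq3$, (4) follows.
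\end{proof}

\section{Non-Maximality in Dimension at Least Four}

In this section, $n\geq4$.

\begin{dfn}
A marked stack of dimension $n+1$ is \emph{central} if:
\begin{enumerate}
\item at least two coordinates, called \emph{shared}, are variables of all its floors;
\item every floor has at most one other variable, called \emph{private}, which is a variable of no other floor;
\item every coordinate which is not a variable is guarded.
\end{enumerate}
\end{dfn}

The simplex $\Delta_d$ is central, with all its variables shared. The \emph{graph} of a central stack $Q$ is the bipartite graph joining each floor to its variables. Its edges $(\alpha,i)$ correspond to the vertices $v_{\alpha,i}$ of $Q$, where $v_{\alpha,i}$ maximises $x_i$ on $F_\alpha$.

If $k_\alpha$ is the size of $F_\alpha$, the affine dependencies $\sum c_{\alpha,i}v_{\alpha,i}=0$ are given by $\sum_ic_{\alpha,i}=0$ and $\sum_\alpha k_\alpha c_{\alpha,i}=0$. Up to positive factors, these are the dependencies between the vertices $e_\alpha+e_i$ of the root polytope of the graph; cf. \cite[\S12]{Pos}. Hence, the two polytopes have the same subdivisions without new vertices. A cell of such a subdivision corresponds to a spanning subgraph, and its dimension is the number of nodes minus the number of connected components minus one. In particular,
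\begin{equation}\label{eq:nodes}
\#\{\textnormal{floors of }Q\}+\#\{\textnormal{variables of }Q\}=n+3\geq7.
\end{equation}
The graph of a cell which is not in $\partial Q$ has no isolated node. An \emph{inner facet} of a mixing is a cell of codimension one which is not in $\partial Q$. Its graph has two components.

\subsection{Stacks of Parallel Segments}

\begin{prop}\label{prop:segments}
Let $Q$ be a central stack with exactly two variables, which is a union of simplices of $K$. Then $Q$ contains an obstruction whose two colourings respect $Q$.
\end{prop}

\begin{proof}
Let $x_a,x_b$ be the variables. The floors are $n+1\geq5$ parallel segments. A maximal simplex of $K|_Q$ has two consecutive lattice points on one floor and one vertex on each of the others. Crossing these simplices from the facet $x_a=0$ to the facet $x_b=0$, we record the floors with two vertices and obtain a word $w_1\cdots w_L$. For $0<t<L$, let $\sigma_t$ be the wall between the $t$\textsuperscript{th} and the $(t+1)$\textsuperscript{th} simplex. It has one vertex on each floor, so a colouring of $\sigma_t$ is a colouring of the floors. Set
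\begin{equation*}
A_t\coloneqq\{w_1,\dots,w_t\}\quad\mathrm{and}\quad B_t\coloneqq\{w_{t+1},\dots,w_L\}.
\end{equation*}
These are the floors whose vertex in $\sigma_t$ satisfies $x_a>0$ and $x_b>0$ respectively. Every floor is in $A_t\cup B_t$. Call a colouring of $\sigma_t$ \emph{proper} if twins have different colours and each of $A_t,B_t$ contains both colours. A proper colouring is admissible and respects $Q$.

If $w_t\neq w_{t+1}$, the sum of the apices of $\sigma_t$ is the sum of its vertices on $w_t$ and $w_{t+1}$. The parity of a colouring then records whether these two floors have different colours. Assume, for a contradiction, that for each such $t$ all proper colourings have the same parity.

Let $\beta=w_{s+1}$ be the first occurrence of the third distinct letter. Thus, $A_s$ has two elements, one of which is $w_s$. We claim that $\beta$ has a twin in $A_s$. If not, give different colours to the two floors of $A_s$, an arbitrary colour to $\beta$, and the opposite colours to their twins. If $\beta$ has a twin, or if some floor is still uncoloured, we can complete the colouring so that twins differ and some floor outside $A_s$ has the colour opposite to that of $\beta$. Otherwise, there are exactly five floors, and the last two are the twins of the floors of $A_s$, so they have different colours. In all cases $B_s$ contains both colours. Since the colour of $\beta$ was arbitrary, both parities occur, and the claim follows.

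Symmetrically, let $u$ be the first index such that $B_u$ has two elements. Then $w_u$ has a twin in $B_u$. At least three floors lie outside $B_u$, hence in $A_u$, so $u>s$.

For $s<t<u$, each of $A_t$ and $B_t$ contains a pair of twins. Hence, every colouring in which twins differ is proper, and our assumption forces $w_t$ and $w_{t+1}$ to be equal or twins. Consequently, $w_{s+1},\dots,w_u$ all belong to the pair formed by $\beta$ and its twin, and $A_u=A_s\cup\{\beta\}$ has three elements. As at least three floors lie outside $B_u$, the sets $A_u$ and $B_u$ are disjoint. But the twin of $w_u$ belongs to both.
\end{proof}

\subsection{Mixings of Central Stacks}

\begin{prop}\label{prop:facet}
Let $Q$ be a central stack with at least three variables, and $W$ be an inner facet of a mixing of $Q$ refined by $K$. Assume that neither component of the graph of $W$ is a single edge. Let $\sigma\subset W$ be an $n$-simplex of $K$ with a collection $\Pi$ of disjoint pairs of vertices such that:
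\begin{enumerate}
\item each pair lies in a floor of $Q$, and each floor containing several vertices of $\sigma$ contains a pair;
\item every variable of $W$ is positive on both vertices of some pair.
\end{enumerate}
Then $Q$ contains an obstruction whose wall contains the pairs of $\Pi$, and whose two colourings separate these pairs and respect $Q$.
\end{prop}

\begin{proof}
Let $V_1,V_2$ be the sets of variables of the two components, with $|V_1|\geq 2$. Each of them contains a shared variable, since a component without one is a single edge. Hence, $\varphi=\sum_{x_i\in V_2}x_i$ is non-constant on every floor $F_\alpha$ of $Q$. On $W\cap F_\alpha$, it equals its minimum on $F_\alpha$ if $\alpha$ is in the first component, and its maximum if $\alpha$ is in the second.

The simplex $\sigma$ has a vertex on each floor. Call a floor \emph{split} if it contains several vertices of $\sigma$. Let $\varphi_\alpha$ be the value of $\varphi$ on $\sigma\cap F_\alpha$. The affine function $h=\varphi-\sum_\alpha\varphi_\alpha\lambda_\alpha$ vanishes on $\sigma$. As $|V_1|\geq2$ and $\sigma$ spans $W$, the first component has a split floor, on which $h$ takes positive values. It takes negative values on the floors of the second component. So $\sigma$ is a wall with apices $q,q'\in Q$ such that $h(q)>0>h(q')$, and $q$ lies in a floor of the first component.

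If this floor is not split, replace its vertex in $\sigma$ by $q$. We get an $n$-simplex of $K$ with the same vertices on the split floors and on the second component, so the previous paragraph applies to it. As $\sum_\alpha\varphi_\alpha$ increases, after finitely many such steps the apex $q$ lies in a split floor $F_\gamma$ of the first component. Since $h\geq0$ on $F_\gamma$, we have $q'\notin F_\gamma$. Applying $\lambda_\gamma$ to (\ref{eq:relation}) yields
\begin{equation}\label{eq:odd}
\sum_{v\in\sigma\cap F_\gamma}\rho_\sigma(v)=1.
\end{equation}

We now colour this wall. On the split floors, we separate the pairs of $\Pi$, so each of these floors contains both colours. On the other floors, we separate the twins of $Q$ of which neither is split. If $V_2$ has a single element $x_i$, the second component has at least two floors. They are not split and $x_i$ is positive on their vertices. In this case, we also separate two of them. This is possible because a matching with one additional edge is bipartite.

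The colouring respects $Q$. The variables of $W$ are all the variables of $Q$, except the element of $V_2$ when $|V_2|=1$, and the remaining coordinates are guarded. Therefore, the colouring is admissible. Exchanging the two colours on $F_\gamma$ preserves all these properties, and changes the parity by (\ref{eq:odd}).
\end{proof}

\begin{prop}\label{prop:trichotomy}
Let $Q$ be a central stack with at least three variables on which $K$ is layered. Then one of the following holds:
\begin{enumerate}
\item[\textnormal{(a)}] $K$ refines a slicing of $Q$ and is layered on each slice;
\item[\textnormal{(b)}] $K$ is layered on a central stack $Q'\subsetneq Q$ obtained by replacing each floor by one of its faces and keeping the twins;
\item[\textnormal{(c)}] $K$ refines a mixing of $Q$ and is layered on an inner facet $W$ whose graph has no component reduced to a single edge.
\end{enumerate}
\end{prop}

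\begin{proof}
Assume that none of them holds. Among the mixings of $Q$ refined by $K$ and on whose maximal cells $K$ is layered, choose one with the largest number of maximal cells. It is non-trivial since (a) fails. In the first three steps, we view it in the root polytope, whose coordinates we denote by $\lambda_\alpha$ and $\mu_i$.

By Lemma~\ref{lem:faces} and the failure of (c), the graph of every inner facet has a component reduced to an edge $(\alpha,i)$. The facet then lies in the hyperplane $H_{\alpha,i}=\{\mu_i=\lambda_\alpha\}$. Let $\mathcal{M}$ be the set of edges that occur in this way. For $(\alpha,i)\in\mathcal{M}$, the variable $x_i$ is shared, since $H_{\alpha,i}$ would otherwise support $Q$. Moreover, $F_\alpha$ has no private variable, since it would be an isolated node.

\emph{Step 1: each section $H_{\alpha,i}\cap Q$, with $(\alpha,i)\in\mathcal{M}$, is a union of inner facets.} Otherwise, some cell $E$ of codimension two, not in $\partial Q$, is a face of exactly one inner facet contained in $H_{\alpha,i}$. Projecting along $E$, the cells containing $E$ form a complete fan of strictly convex cones in a plane. One of its rays has no opposite ray, so the rays lie on at least three distinct lines. Hence, three distinct edges of $\mathcal{M}$ are components of the graph of $E$. As this graph has exactly three components, it has six nodes, contradicting (\ref{eq:nodes}).

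The mixing is thus cut out by the hyperplanes $H_{\alpha,i}$. The side $\mu_i\leq\lambda_\alpha$ is a stack $Q^-_{\alpha,i}$, obtained by deleting the edges $(\beta,i)$ with $\beta\neq\alpha$. The other side $Q^+_{\alpha,i}$ is obtained by deleting the edges $(\alpha,j)$ with $j\neq i$, i.e. by reducing $F_\alpha$ to the vertex $v_{\alpha,i}$.

\emph{Step 2: $\mathcal{M}$ is a matching.} If it contained $(\alpha,i)$ and $(\beta,i)$ with $\alpha\neq\beta$, then $Q^-_{\alpha,i}\cap Q^-_{\beta,i}$ would contain interior points with $\mu_i$ small, hence a maximal cell. But $x_i$ would be isolated in the graph of this cell. Likewise, if it contained $(\alpha,i)$ and $(\alpha,j)$ with $i\neq j$, then $Q^+_{\alpha,i}\cap Q^+_{\alpha,j}$ would contain a maximal cell in whose graph $F_\alpha$ is isolated.

\emph{Step 3: there are exactly two shared variables.} Let $T$ be the set of unmatched shared variables. If it has fewer than two elements, complete it to a set of two shared variables. Let $Q'$ be the intersection of $Q$ with the sides $Q^-_{\alpha,i}$ for $(\alpha,i)\in\mathcal{M}$ and $x_i\notin T$. By Step 2, it is a central stack with shared variables $T$, in which each of these $x_i$ has become the private variable of $F_\alpha$. It is a union of cells of the mixing, so $K$ is layered on it. Since (b) fails, $Q'=Q$ and $T$ contains all the shared variables. As $\mathcal{M}$ is non-empty, $|T|=2$.

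\emph{Step 4.} Now $\mathcal{M}$ has one or two elements. The graph of each $Q^-_{\alpha,i}$ is a tree, so this stack is a simplex, and its floors are points and segments. The only other maximal cell is $Q_0=\bigcap Q^+_{\alpha,i}$, in which the unmatched floors are intact. One of them has a private variable, because $Q$ has at least three variables. There are at least two of them, since otherwise $Q$ would have at most three floors and three variables, against (\ref{eq:nodes}).

A non-trivial mixing of $Q_0$, together with the simplices $Q^-_{\alpha,i}$, would be a mixing of $Q$ with more cells. By the choice of the mixing, $K$ therefore refines a slicing of $Q_0$ and is layered on its slices. This slicing is not along a shared variable, for all unmatched floors would then be active although they do not have the same variables. So it is along the private variable of a floor $F_\gamma$, which is the only active one. The form $\psi$ has the same coefficient on the two shared variables, hence is constant on the matched floors of $Q$. It thus defines a slicing of $Q$.

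By Lemma~\ref{lem:faces}(2), the maximal simplices of $K$ in $Q^-_{\alpha,i}$ are joins of points and unit segments, so $K$ refines this slicing. Each slice of $Q$ has a mixing whose maximal cells are a slice of $Q_0$ and one or two joins of points and segments. The triangulation is layered on all of them, so (a) holds, a contradiction.
\end{proof}

\subsection{Lower Bound on the Deficiency}

\begin{thm}\label{thm:main}
Let $n\geq 4$ and $d\geq 2n+1$. Let $K$ be a primitive triangulation of a smooth $(n+1)$-dimensional polytope $P\supset\Delta_d$, for instance $P=\Delta_d$. If $K$ is layered on $\Delta_d$ then, for every sign distribution $\varepsilon$,
\begin{equation*}
\delta(\X)\geq 2\left\lfloor\frac{d+n-1}{3n}\right\rfloor^{n}>0.
\end{equation*}
\end{thm}

\begin{proof}
We construct a finite rooted tree of marked stacks on which $K$ is layered, with root $\Delta_d$, and attach an obstruction to each leaf.

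Let $Q$ be a central node. If it has two variables, it is a leaf and we attach to it the obstruction of Proposition~\ref{prop:segments}. Otherwise, it has at most $n$ floors by (\ref{eq:nodes}), and we pick a case of Proposition~\ref{prop:trichotomy} that holds.

In case (a), the successors of $Q$ are its $|J|$ children. Let us check that they are central. If the slicing is along a shared variable, all floors are active. Then all variables are shared, and at least two of them remain. If it is along a private variable, one floor is replaced by two floors whose variables are the shared ones. The condition on guarded coordinates follows from Lemma~\ref{lem:children}.

In case (b), the only successor is $Q'$.

In case (c), the only successor is $W$, marked with no twins. From there on, the nodes have dimension $n$ and we follow Definition~\ref{dfn:layered}. At a mixing, the only successor is any maximal cell. At a slicing, the stack has a floor of positive dimension, hence at most $n$ floors, and the successors are its $|J|$ children. A leaf is an $n$-simplex $\sigma\subset W$ of $K$, whose twins form a collection $\Pi$ of pairs of vertices. Floors only multiply through slicings, so Lemma~\ref{lem:children} shows that $\Pi$ satisfies the hypotheses of Proposition~\ref{prop:facet}. We attach the resulting obstruction to this leaf.

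The root has one floor, every leaf has $n+1$ floors, and only slicings change this number. Hence, every path from the root to a leaf goes through exactly $n$ slicings, and there are $|J|^n$ leaves.

The paths to two different leaves separate at a slicing, where they go to children $Q_j\neq Q_{j'}$. Let $U$ and $U'$ be the unions of the new twins of these children. By Lemma~\ref{lem:children}(2), $U$ contains either a pair of twins of the last central stack on the first path, or a pair of the collection $\Pi$ at its end. In both cases, every colour class of the first obstruction has a vertex in $U$. Likewise, every colour class of the second one has a vertex in $U'$. By Lemma~\ref{lem:children}(4), no simplex of $K$ contains a colour class of each. Corollary~\ref{cor:criterion} gives $\delta(\X)\geq2|J|^n$.
\end{proof}

\section{Examples and Non-Examples}\label{sec:examples}

\paragraph{Fibred Triangulations} Assume that, for every $s$, the projection onto the coordinates $x_1,\dots,x_s$ maps the simplices of $K$ onto those of a primitive triangulation $K_s$. The preimage in $\Delta_d$ of a maximal simplex of $K_s$ is a stack, whose floors are the fibres over the vertices. Over this simplex, $K_{s+1}$ is described by a word, as in the proof of Proposition~\ref{prop:segments}, and the word defines a slicing of the stack along $x_{s+1}$. Hence, $K$ is layered. This applies to Knudsen's regular triangulation, cut out by the hyperplanes $x_i+\cdots+x_j\in\Z$.

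\paragraph{Staircase Triangulations} The region between two consecutive sections $L$ and $U$ of a floor, both of dimension $s$, is combinatorially a prism. Its triangulations without new vertices are given by the numberings $0,\dots,s$ of the vertices of $L$, which induce numberings of those of $U$. The maximal cells are the joins
\begin{equation}\label{eq:prism}
U_{0\dots i}*L_{i\dots s}\quad\textnormal{for }0\leq i\leq s,
\end{equation}
where the indices denote the faces spanned by the corresponding vertices; cf. \cite[\S6.2.1]{DRS}.

\begin{dfn}\label{dfn:stair}
A primitive triangulation of a floor $F$ is a \emph{staircase triangulation} if $F$ is a point, or if it refines the slicing of $F$ along some variable, induces a staircase triangulation on each section, and refines a triangulation without new vertices of each slice.
\end{dfn}

By induction, a staircase triangulation induces staircase triangulations on the faces, and it is layered by Lemma~\ref{lem:faces}. The triangulations $V^{n+1}_d$ and $IV^{n+1}_d$ of \cite[\S6]{Che} are staircase triangulations by construction, and so are those of \cite{IV}.

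\begin{lem}\label{lem:stair}
A staircase triangulation of a floor of positive dimension and of size at least $4$ has a maximal simplex with disjoint pairs of vertices, such that every variable of the floor is positive on both vertices of some pair.
\end{lem}

\begin{proof}
For a segment, take two consecutive interior lattice points. In dimension $s+1\geq2$, let $y$ be the variable of the slicing, and let $L$ and $U$ be the sections $y=0$ and $y=1$. Consider the cell $U_{01}*L_{1\dots s}$ of (\ref{eq:prism}). The edge $U_{01}$ has size at least $3$, so it has two consecutive interior lattice points $a,a'$. The variable $y$ and the variables numbered $0$ and $1$ are positive on both. If $s=1$, we join $a$ and $a'$ with the point $L_1$. Otherwise, we join them with the simplex of $L_{1\dots s}$ given by induction.
\end{proof}

\begin{thm}\label{thm:stair}
Let $n\geq 3$ and $d\geq 4$. No staircase triangulation of $\Delta_d$ carries a maximal T-hypersurface. This applies to the Viro triangulation $V^{n+1}_d$ and to the Itenberg--Viro triangulation $IV^{n+1}_d$.
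\end{thm}

\begin{proof}
Define $L$, $U$, $a$ and $a'$ as in the previous proof, with $s=n$. Since $n\geq3$, Lemma~\ref{lem:stair} provides a simplex $\sigma_0$ of $L_{2\dots n}$. The wall $\sigma=a*a'*\sigma_0$ lies between the cells $U_{01}*L_{1\dots n}$ and $U_{012}*L_{2\dots n}$. One of its apices is thus in $L$ and the other in $U$. Applying $y$ to (\ref{eq:relation}) gives $\rho_\sigma(a)+\rho_\sigma(a')=1$. A colouring that separates $a$ from $a'$, as well as the pairs of $\sigma_0$, is admissible. Exchanging the colours of $a$ and $a'$ changes its parity, and Corollary~\ref{cor:criterion} applies.
\end{proof}

\paragraph{Lower Dimensions} The bound on $n$ in Theorem~\ref{thm:stair} is optimal, since there are maximal T-surfaces of every degree on staircase triangulations; cf. \cite[\S5]{Ite} and \cite[\S3]{Dem1}. For $n=3$, maximal T-hypersurfaces exist in arbitrarily large degree \cite{Dem1}, and the proof of Proposition~\ref{prop:segments} breaks down. Indeed, take four floors and a word made of four constant blocks, the two middle floors being twins. The walls at the first and at the last change of letter have no proper colouring, and the remaining change of letter is between twins.

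\begin{rem}
Corollary~\ref{cor:criterion} holds for every primitive triangulation. We do not know any primitive triangulation of $\Delta_d$ without an obstruction when $n\geq4$ and $d\geq 2n+1$. If there is none for some $n$ and $d$, then primitive patchworking produces no maximal hypersurface of degree $d$ in $\Proj^{n+1}$.
\end{rem}

\end{document}
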